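# Entire convex translators of fully nonlinear curvature flows: sharp uniqueness of the bowl

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entire convex translators in $\mathbb R^{n+1}$ for elliptic, $\alpha$-homogeneous speeds of class $C^1$ that do not vanish on the round cylinder. No concavity of the speed is assumed. In $\mathbb R^3$, the bowl is the only such translator when $\alpha>\frac12$, whereas for every $\alpha\le\frac12$ there is a continuum of strictly convex ones. In every dimension, if $\alpha>\frac{n-1}{n+1}$, a translator with a sequence of nearly round level sets is a bowl. For smaller $\alpha$, the same conclusion holds if the graph differs from the bowl by $O(|x|^\mu)$ with $\mu<\frac{2n\alpha}{n-1}$. Examples show that neither this threshold nor this exponent can be improved.

## 1. Introduction

In an extrinsic geometric flow, a hypersurface of $\mathbb R^{n+1}$, $n\ge2$, moves in its normal direction with a speed $\gamma(\lambda)$ determined by its principal curvatures. We use the class of speeds of Torres Santaella [TS]. Thus $\Gamma\subset\mathbb R^n$ is an open symmetric cone containing the positive cone $\Gamma_+$. The function $\gamma\in C^1(\Gamma)$ is symmetric, positive and homogeneous of degree $\alpha>0$, and $\partial_i\gamma>0$ for all $i$.

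We call $\gamma$ *nondegenerate* if $(0,1,\dots,1)\in\Gamma$, and we then normalize $\gamma(0,1,\dots,1)=1$. Examples are the positive powers of the mean curvature $H$, of the elementary symmetric polynomials $S_k$ with $k<n$, and of the quotients $S_k/S_j$ with $j<k<n$.

A *$\gamma$-translator* is a $C^2$ hypersurface with $\lambda\in\Gamma$ and
$$\gamma(\lambda)=\langle\nu,e_{n+1}\rangle .$$
It moves under the flow by vertical translation at unit speed. It is *entire* if it is the graph of a function on $\mathbb R^n$.

### 1.1. Background

Rengaswami [Re] showed that every nondegenerate speed has an entire, strictly convex, rotationally symmetric translator, called the *bowl*. We denote its height function by $u_B$, with $u_B(0)=0$. Its radial slope satisfies
$$u_B'(r)=r^\alpha(1+o(1))\qquad\text{as }r\to\infty. \tag{1.1}$$
See also [TS, Section 5].

For the mean curvature flow, X.-J. Wang [W] proved that the bowl is the only entire convex translator in $\mathbb R^3$, and that there are others in higher dimensions. Martín, Savas-Halilaj and Smoczyk [MSS] characterized it in all dimensions by its asymptotics.

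For general speeds, the uniqueness theorem of [TS] (Theorem B there) concerns $\varphi=u-u_B-c$. In the nondegenerate case, it shows that an entire convex translator is a bowl if $\varphi\to0$ at infinity. For $\alpha\ge1$ and strictly convex $u$, it also allows $|\varphi|+|D\varphi|=o(|x|^{\alpha-1})$. Two of the questions in [TS, Open Problem 8.1] are the following.

- **(Q1)** Is $\varphi=o(u_B')$ enough?
- **(Q2)** For a nondegenerate speed, is every entire strictly convex translator in $\mathbb R^3$ a bowl?

### 1.2. Results

Our first theorem settles (Q2) for every nondegenerate speed.

**Theorem A.** *Let $n=2$ and let $\gamma$ be nondegenerate.*

*(a) If $\alpha>\frac12$, every entire convex $\gamma$-translator is a translate of the bowl.*

*(b) If $\alpha\le\frac12$, then for every $k\in(0,\gamma(1,1)^{-1/\alpha})$ there is an entire strictly convex $\gamma$-translator whose principal curvatures at its lowest point are $k$ and some $k'>k$. These surfaces are pairwise noncongruent, and none is a bowl.*

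In higher dimensions some hypothesis is necessary, by Wang's examples. Set
$$\mu_k=\frac{\alpha\,k(k+n-2)}{n-1},\qquad\text{so that}\qquad \mu_0=0,\quad\mu_1=\alpha,\quad\mu_2=\frac{2n\alpha}{n-1}.$$
Note that $\mu_2>1+\alpha$ exactly when $\alpha>\frac{n-1}{n+1}$.

**Theorem B.** *Let $n\ge2$, let $\gamma$ be nondegenerate, and let the graph of $u$ be an entire convex $\gamma$-translator. It is a translate of the bowl in each of the following cases.*

*(a) $\alpha>\frac{n-1}{n+1}$, and for a sequence $h\to\infty$ the set $\{u\le h\}$ lies between two concentric balls whose radii have ratio at most $1+\epsilon$. Here $\epsilon>0$ depends only on $\gamma$. In particular, this applies if $u/u_B\to1$ at infinity.*

*(b) $u-u_B=O(|x|^\mu)$ for some $\mu<\min\{1+\alpha,\mu_2\}$.*

For $\alpha\ge1$, part (a) replaces the error $o(|x|^{\alpha-1})$ of [TS] by $o(|x|^{\alpha+1})$, and needs neither a gradient condition nor strict convexity.

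Part (b) with $\mu=\alpha$ answers (Q1) positively for all nondegenerate speeds, because a horizontal translation changes $u_B$ by a term of exact order $|x|^\alpha$. For $n=2$, Proposition 3.3 answers (Q1) for the other speeds considered in that question.

The threshold and the exponent in Theorem B are sharp.

**Theorem C.** *Let $\alpha<\frac{n-1}{n+1}$. Assume that $n=2$ and $\gamma$ is nondegenerate, or that $n\ge2$ and $\gamma=(\frac H{n-1})^\alpha$. For every $\mu>\mu_2$ there is an entire convex $\gamma$-translator with $u-u_B=O(|x|^\mu)$ that is not a translate of the bowl.*

Since $\mu_2<1+\alpha$ here, these examples include translators with $u/u_B\to1$.

### 1.3. Related results

The closest predecessor of Theorem A, after [W], is due to Chen [Ch]. For $H^\alpha$ with $n=2$ and $\alpha>\frac12$, he proved that the blow-down of an entire convex translator is round. He obtained rotational symmetry under an additional growth bound on $D^2u$, which Theorem A(a) removes. He also observed that cylinders over translating curves are entire when $\alpha\le\frac12$. These are not strictly convex, so they do not decide (Q2).

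For $\alpha=1$, the bowl has been characterized under two-convexity together with noncollapsing or curvature estimates [Ha, BL, BC, CLV]. The fully nonlinear results among these require convexity or concavity of the speed. Sheng and Zhu [SZ] recently proved, without concavity, that entire convex ancient flows are noncollapsed for a wide class of $1$-homogeneous speeds. Their theorem overlaps with Proposition 4.2 when $\alpha=1$, and it supplies the noncollapsing hypothesis of [CLV].

### 1.4. Relation to previous work

The plan for Theorem A(a) is that of [W] and [Ch]: bound the growth, blow down, and transport roundness inward. We replace their dyadic width estimate by a single barrier.

For the inward step we use a compactness argument in the style of Avellaneda and Lin [AL]. It rests on the spectral gap of the cylinder, as does the neck improvement of Brendle and Choi [BC]. We compare with exact translates of the bowl, so the iteration has no error term. The required regularity comes from Y. Wang's parabolic version [YW] of Savin's small perturbation theorem [Sa].

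The use of the Legendre transform in Proposition 3.3 and Section 5 follows [W]. For small powers of the Gauss curvature, translators associated with modes of the linearized equation were constructed by Choi, Choi and Kim [CCK].

### 1.5. Organization

Section 2 fixes notation and states the results we quote. Section 3 proves Theorem B, Section 4 proves Theorem A(a), and Section 5 proves Theorems A(b) and C. Section 6 lists the cases left open. Appendix A verifies the barrier.

## 2. Geometric preliminaries

Except in Proposition 3.3, $\gamma$ is nondegenerate.

### 2.1. The graphical equation

For $p\in\mathbb R^n$, let $W=\sqrt{1+|p|^2}$ and $P=(I+p\otimes p)^{-1/2}$. The principal curvatures of the graph of $u$ are the eigenvalues of $A[u]=W^{-1}P\,D^2u\,P$, with $p=Du$.

Put $f=\gamma^{1/\alpha}$. As a function of symmetric matrices, $f$ is of class $C^1$ and has positive definite derivative [Le]. The translator equation is
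$$f(A[u])=W^{-1/\alpha}. \tag{2.1}$$
By a *solution* we mean a convex $C^2$ function with curvatures in $\Gamma$ that satisfies (2.1). It is *strictly convex* if $D^2u>0$. In that case its Legendre transform $u^*$ satisfies $G(D^2u^*,p)=1$, where
$$G(N,p)=W^{1/\alpha}f\big(W^{-1}PN^{-1}P\big),\qquad N>0. \tag{2.2}$$
The function $G$ is strictly decreasing in $N$.

**Lemma 2.1.** *Let $u_1,u_2$ be solutions near the closure of a bounded domain, one of them strictly convex. Then $u_1-u_2$ attains its maximum and its minimum on the boundary.*

*Proof.* The curvatures of $tu_1+(1-t)u_2$ lie in $\Gamma$ for all $t\in[0,1]$. Integrating the linearization of (2.1) in $t$ gives a linear elliptic equation for $u_1-u_2$, with continuous coefficients and no zeroth-order term. The maximum principle applies. ∎

### 2.2. Surfaces

If $n=2$, then $\overline{\Gamma}_+\setminus\{0\}\subset\Gamma$. By homogeneity and compactness, there is $L\ge1$ such that on this set
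$$\lambda_{\max}\le f\le\lambda_{\max}+L\lambda_{\min}. \tag{2.3}$$
Every solution therefore satisfies
$$L^{-1}W^{-1/\alpha}\le H\le2W^{-1/\alpha}. \tag{2.4}$$

Consider a $W^{2,2}_{\rm loc}$ solution of a planar uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ with bounded measurable coefficients. We use two classical facts [BJS, Part II, Chapter 6]; see also [GT, Chapter 12].

- The function $w$ satisfies an interior $C^{1,\beta}$ estimate for some $\beta>0$ (Morrey and Nirenberg).
- Either $w$ is constant, or the zeros of $Dw$ are isolated and have nonzero index (Bers and Nirenberg).

**Lemma 2.2.** *Assume that $n=2$ or $f=\frac H{n-1}$. A convex $C^{1,1}$ function that satisfies (2.1) almost everywhere is a solution. It obeys interior $C^{2,\beta}$ estimates in terms of a bound for its gradient.*

*Proof.* A gradient bound and (2.1) bound $|D^2u|$ above and below by positive constants. If $f=\frac H{n-1}$, the equation is linear in $D^2u$ with Lipschitz coefficients, and Schauder theory applies. If $n=2$, the difference quotients of $u$ solve linear equations as above with uniform constants, and we apply the $C^{1,\beta}$ estimate to them. ∎

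**Lemma 2.3.** *Let $n=2$. An entire solution is either strictly convex, or has constant derivative in some direction.*

*Proof.* The $L^p$ estimates for difference quotients give $u\in W^{3,p}_{\rm loc}$ for all finite $p$. Suppose $D^2u(x_0)e=0$ with $e\neq0$. Then $w=\partial_eu$ solves a linear equation as above, and $Dw(x_0)=0$.

Convexity gives $\langle Dw,e\rangle\ge0$. So $Dw$ takes values in a half-plane and has no isolated zero of nonzero index. Hence $w$ is constant. ∎

### 2.3. Two parabolic theorems

**Theorem 2.4** ([YW, Corollary 1.2]). *Let $F(M,p,z,x,t)$ be nondecreasing in the symmetric matrix $M$. Let $\varphi$ be a smooth solution of $\varphi_t=F(D^2\varphi,D\varphi,\varphi,x,t)$ on a closed parabolic cylinder. Suppose that $F$ is $C^1$ and uniformly elliptic on a compact neighborhood of the $2$-jets of $\varphi$.*

*For $\beta\in(0,1)$ there are $\eta,C>0$ such that every viscosity solution $\zeta$ with $|\zeta-\varphi|\le\eta$ satisfies $\|\zeta-\varphi\|_{C^{2,\beta}}\le C$ on the cylinder of half the size. The constants depend on $F$ only through its restriction to that neighborhood.*

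**Theorem 2.5** ([An1, An2]). *Let $\alpha>\frac13$. A smooth closed embedded plane curve with curvature $\kappa>0$, moving inward with speed $\kappa^\alpha$, contracts to a point. After rescaling, it converges to a circle.*

We also use the Krylov–Safonov and Schauder estimates [Li].

## 3. Uniqueness within the asymptotic class of the bowl

In this section we prove Theorem B. Write $x=r\omega$ with $\omega\in\mathbb S^{n-1}$, and let $\Delta_\omega$ be the Laplacian of the sphere. At large scales, differences of solutions are governed by
$$r\,\partial_rw+\frac{\alpha}{n-1}\Delta_\omega w=0. \tag{3.1}$$

In the variable $-\frac\alpha{n-1}\log r$, this is the heat equation on the sphere. Its separated solutions are $r^{\mu_k}Y_k(\omega)$, with $Y_k$ a spherical harmonic of degree $k$. Hence, if $|w|\le1$ on $B_1\setminus\{0\}$, there are $c\in\mathbb R$ and $a\in\mathbb R^n$ such that
$$|w-c-r^\alpha\langle a,\omega\rangle|\le C_0r^{\mu_2}\qquad\text{for }0<r\le\tfrac12, \tag{3.2}$$
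where $C_0=C_0(n,\alpha)$.

### 3.1. Linearization at infinity

**Lemma 3.1.** *Let $R_j\to\infty$, and let $u_j$ be solutions on $B_{R_j}$ with $|u_j-u_B|\le\delta_j$, where $0<\delta_j=o(R_j^{1+\alpha})$. Then a subsequence of*
$$w_j(x)=\delta_j^{-1}(u_j-u_B)(R_jx)$$
*converges locally uniformly in $B_1\setminus\{0\}$ to a smooth solution of (3.1).*

*Proof.* *Step 1: passage to the flow.* Put $U_j=R_j^{-1-\alpha}u_j(R_j\,\cdot)$ and $\sigma_j=R_j^{-\alpha}$. By (1.1), $U_j\to r^{1+\alpha}/(1+\alpha)$ uniformly on $B_1$. By convexity, the gradients converge locally uniformly.

For $t$ in a compact subset of $(0,\frac1{1+\alpha})$ and large $j$, the set $\{U_j=t\}$ is therefore a radial graph $r=\varrho_j(\omega,t)$. The functions $\varrho_j$ are $C^2$ and converge to $\varrho_0(t)=((1+\alpha)t)^{1/(1+\alpha)}$.

The hypersurfaces
$$R_j^{-1}\big(\operatorname{graph}u_j+R_j^{1+\alpha}\tau\,e_{n+1}\big)=\{(x,y):U_j(x)=\sigma_jy-\tau\}$$
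move by the $\gamma$-flow in the time $\tau$. Their radius function over $\mathbb S^{n-1}\times\mathbb R$ is
$$\xi_j(\omega,y,\tau)=\varrho_j(\omega,\sigma_jy-\tau).$$
It solves
$$\partial_\tau\xi=-\big(1+\xi_y^2+\xi^{-2}|\nabla_\omega\xi|^2\big)^{1/2}\,\gamma(\lambda). \tag{3.3}$$

In local coordinates, $\lambda$ is the eigenvalue vector of a matrix $-QD^2\xi\,Q+Q'$, where $Q>0$ and $Q'$ depend smoothly on the point, $\xi$ and $D\xi$. So the right side of (3.3) is $C^1$ and uniformly elliptic near the jets of the shrinking cylinder $\xi_0=\varrho_0(-\tau)$, which is also a solution.

Define $\bar\varrho_j$ and $\bar\xi_j$ in the same way from $u_B$. Both $\xi_j$ and $\bar\xi_j$ converge locally uniformly to $\xi_0$.

*Step 2: convergence of two spatial derivatives.* To apply Theorem 2.4 we need a monotone extension of $\gamma$. Work in a small closed coordinate cylinder about a point where $\xi_0$ has curvature vector $\lambda^0=(0,\kappa,\dots,\kappa)$. Let $\mathcal Q\subset\Gamma$ be a small closed cube centered at $\lambda^0$.

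The function $\gamma$ is nondecreasing on $\mathcal Q$, and also on $\Gamma\cap\overline\Gamma_+$ by continuity. It is nondecreasing on their union, since the componentwise positive part of a point of $\mathcal Q$ lies in $\mathcal Q$.

Let $S_j$ be the compact set formed by the concentric cube of half the size and the increasingly ordered curvature vectors of $\xi_j$ on the coordinate cylinder. For $\lambda,\lambda'\in S_j$, put $d=\max_i(\lambda_i'-\lambda_i)_+$. When $d$ is small, $\gamma(\lambda')\le\gamma(\lambda+(d,\dots,d))$. Hence there is $L_j$ such that $\gamma(\lambda')\le\gamma(\lambda)+L_jd$ for all pairs. The function
$$\hat\gamma_j(\lambda)=\max_{\lambda'\in S_j}\Big\{\gamma(\lambda')-L_j\max_i(\lambda'_i-\lambda_i)_+\Big\}$$
is then continuous and nondecreasing on $\mathbb R^n$, and equals $\gamma$ on $S_j$.

Use $\hat\gamma_j$, evaluated on ordered eigenvalues, in (3.3), and truncate the variable $\xi$ away from zero. The resulting operator is nondecreasing in $D^2\xi$, and near the jets of $\xi_0$ it is independent of $j$. The function $\xi_j$ is a classical solution, hence a viscosity solution.

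Theorem 2.4 and interpolation show that $D\xi_j\to D\xi_0$ and $D^2\xi_j\to D^2\xi_0$ locally uniformly. The same holds for $\bar\xi_j$.

*Step 3: the limit equation.* Put $z_j=R_j^{1+\alpha}\delta_j^{-1}(\xi_j-\bar\xi_j)$. The mean value theorem along rays gives
$$w_j(\bar\varrho_j(t)\omega)=-\big(\varrho_0(t)^\alpha+o(1)\big)\,z_j(\omega,0,-t). \tag{3.4}$$
Also $z_j(\omega,y,\tau)=z_j(\omega,0,\tau-\sigma_jy)$. Since $|w_j|\le1$, the functions $z_j$ are locally uniformly bounded.

By Step 2, $z_j$ solves a linear parabolic equation whose coefficients converge locally uniformly to those of the linearization of (3.3) at $\xi_0$. By the Krylov–Safonov estimate, a subsequence converges locally uniformly to a viscosity solution $z$ of that linearization. This solution is smooth, and it is independent of $y$ because $\sigma_j\to0$.

Symmetry and Euler's identity give $\partial_i\gamma(0,\kappa,\dots,\kappa)=\frac\alpha{n-1}\kappa^{\alpha-1}$ for $i\ge2$. Therefore
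$$\partial_\tau z=\frac\alpha{n-1}\,\xi_0^{-1-\alpha}\big(\Delta_\omega z+(n-1)z\big).$$
In the variable $r=\xi_0(\tau)$, for which $dr/d\tau=-r^{-\alpha}$, this reads $r\partial_rz+\alpha z+\frac\alpha{n-1}\Delta_\omega z=0$. By (3.4), $w_j\to-r^\alpha z$, which solves (3.1). ∎

### 3.2. Improvement of the approximation

**Proposition 3.2.** *Let $0<\mu<\mu_2$. There are $\theta\in(0,\frac12)$, $\epsilon_0>0$ and $R_0\ge1$ with the following property. If $u$ is an entire solution and*
$$R\ge R_0,\qquad 0<\delta\le\epsilon_0R^{1+\alpha},\qquad |u-u_B|\le\delta\ \text{ on }B_R,$$
*then there are $a\in\mathbb R^n$ and $c\in\mathbb R$ such that*
$$|u(\cdot+a)-c-u_B|\le\theta^\mu\delta\quad\text{on }B_{\theta R}.$$

*Proof.* Fix $\theta\in(0,\frac12)$ with $C_0\theta^{\mu_2}\le\frac12\theta^\mu$. If no $\epsilon_0$ and $R_0$ work, there are counterexamples $u_j,R_j,\delta_j$ as in Lemma 3.1.

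Let $w$ be their limit, and take $a,c$ from (3.2). Put $a_j=-\delta_jR_j^{-\alpha}a$, which is $o(R_j)$, and $c_j=\delta_jc$. By (1.1), uniformly on $|x|=\theta$,
$$\delta_j^{-1}\big(u_j(R_jx+a_j)-c_j-u_B(R_jx)\big)\longrightarrow w(x)-c-\theta^\alpha\langle a,\omega\rangle.$$
So the required inequality holds on $\partial B_{\theta R_j}$ for large $j$. By Lemma 2.1 it holds in the ball, a contradiction. ∎

*Proof of Theorem B.* We first find $\mu\in(0,\mu_2)$, radii $R_j\to\infty$, and translates of $u$ that are within $\delta_j>0$ of $u_B$ on $B_{R_j}$, such that
$$\delta_jR_j^{-\mu}\to0,\qquad \delta_j(R/R_j)^\mu\le\epsilon_0R^{1+\alpha}\quad\text{for }1\le R\le R_j. \tag{3.5}$$

In case (b), increase $\mu$, keeping it below $\min\{1+\alpha,\mu_2\}$, so that it is positive and $u-u_B=o(|x|^\mu)$. Then (3.5) holds for large $j$.

In case (a), choose $\mu\in(1+\alpha,\mu_2)$. Suppose $B_{R_j}(a_j)\subset\{u\le h_j\}\subset\overline B_{(1+\epsilon)R_j}(a_j)$. Then $R_j\to\infty$. On $\{u=h_j\}$ we have
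$$|u-h_j+u_B(R_j)-u_B(\cdot-a_j)|\le u_B((1+\epsilon)R_j)-u_B(R_j)\le\epsilon_0R_j^{1+\alpha},$$
provided $\epsilon$ is small and $j$ is large. By Lemma 2.1, the same bound holds on $\{u\le h_j\}$. So (3.5) holds with $\delta_j=\epsilon_0R_j^{1+\alpha}$.

Now fix $R\ge R_0$. Condition (3.5) allows us to iterate Proposition 3.2, starting at radius $R_j$, until the radius lies in $[R,R/\theta)$. This gives $a_j',c_j'$ with
$$\sup_{B_R}|u(\cdot+a'_j)-c'_j-u_B|\le\delta_j\big(R/(\theta R_j)\big)^\mu\longrightarrow0.$$
For large $j$, convexity shows that $u$ attains its minimum, and does so only in $B_R(a_j')$. Hence $a_j'$ and $c_j'$ are bounded.

In the limit, $u=u_B(\cdot-a)+c$ on $B_R(a)$. Here $a$ is the minimum point of $u$ and $c=\min u$, so neither depends on $R$. Since $R$ is arbitrary, the theorem follows. ∎

### 3.3. The remaining speeds in dimension two

**Proposition 3.3.** *Let $n=2$ and $(0,1)\notin\Gamma$. Suppose that the bowl is entire, with $u_B'(r)=br^d(1+o(1))$ for some $b,d>0$. If $u$ is an entire solution with $u-u_B=o(r^d)$, then $u-u_B$ is constant.*

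*Proof.* Since $\Gamma\cap\overline\Gamma_+=\Gamma_+$, the function $u$ is strictly convex. For each $\eta>0$ there is $C_\eta$ with
$$u_B((r-\eta)_+)-C_\eta\le u\le u_B(r+\eta)+C_\eta.$$
Taking Legendre transforms shows that $w=u^*-u_B^*\in C^2(\mathbb R^2)$ is $o(|p|)$. Since $G$ is strictly decreasing, at each point either $D^2w=0$ or $\det D^2w<0$.

Bernstein's theorem [Ho] states that a function $w\in C^2(\mathbb R^2)$ with $\det D^2w\le0$ and $w=o(|p|)$ has $\det D^2w\equiv0$. So $w$ is affine, and therefore constant. ∎

## 4. Entire surfaces of homogeneity greater than one half

In this section we prove Theorem A(a). Throughout, $n=2$ and $\alpha>\frac12$. The letters $c,C$ denote positive constants independent of the height and of the scale.

### 4.1. A barrier in a strip

**Lemma 4.1.** *There are constants $\varepsilon,a_0>0$ and a smooth function $Z\ge\varepsilon|x_2|$ on $(-1,1)\times\mathbb R$, tending to $\infty$ uniformly as $|x_1|\to1$, with the following property. For $a\ge a_0$, the graph of $Z_a=a^{1+\alpha}Z(\cdot/a)$ satisfies $H<L^{-1}W^{-1/\alpha}$.*

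The proof is in Appendix A. By (2.4), if $u$ is a solution, then $u-Z_a$ has no interior local maximum. This remains true after moving $Z_a$ by an isometry of the plane.

Suppose that $u\le h$ on a rectangle with center $z$ and half-sides $a\ge a_0$ and $b$. Place the rectangle as $[-a,a]\times[-b,b]$. The maximum of $u-Z_a$ is then attained on $|x_2|=b$, where $Z_a\ge\varepsilon a^\alpha b$. Thus
$$u(z)\le h-\varepsilon a^\alpha b+Z(0)\,a^{1+\alpha}. \tag{4.1}$$

### 4.2. Growth of entire solutions

**Proposition 4.2.** *An entire solution $u$ is strictly convex and attains its minimum. If $u(0)=\min u=0$, then for large $|x|$*
$$c|x|^{1+\alpha}\le u(x)\le C|x|^{1+\alpha}.$$

*Proof.* *Step 1: the sublevel sets are compact.* Otherwise $u$ is nonincreasing in some unit direction $e$. For each $a\ge a_0$, it is then bounded above by $\max_{\overline B_a}u$ on a half-strip of width $2a$ about the ray $\{be:b\ge0\}$. By (4.1), $u(be)\le C_a-\varepsilon a^\alpha b$ for all $b>0$. When $a$ is large, this contradicts $u(be)\ge u(0)-|Du(0)|b$.

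So the sublevel sets are compact, and Lemma 2.3 gives strict convexity. Normalize $u(0)=\min u=0$. For large $h$, let $K=\{u\le h\}$, let $\rho$ be its inradius, and put
$$\ell=\operatorname{dist}(0,\partial K),\qquad d=\max_K|x|.$$
Since $u$ is entire, $\rho\ge\ell\to\infty$ as $h\to\infty$.

*Step 2: the diameter.* We claim that
$$h\ge c\rho^{1+\alpha},\qquad d\le Ch\rho^{-\alpha}. \tag{4.2}$$
Let $B_\rho(z)\subset K$. Comparison with the bowl gives $0\le u(z)\le h-u_B(\rho)$, which proves the first inequality.

For $x\in K$, the convex hull of $B_\rho(z)$ and $x$ contains a rectangle with half-sides $\rho/2$ and $|x-z|/4$. By (4.1) and $u\ge0$, we get $|x-z|\le Ch\rho^{-\alpha}$. This proves the second inequality.

*Step 3: the origin is well inside $K$.* On $\partial K$, convexity gives $|Du|\ge h/d\ge c\rho^\alpha$. The curvature $\kappa$ of $\partial K$ satisfies
$$\kappa\,|Du|/W\le\lambda_{\max}\le W^{-1/\alpha},$$
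so $\kappa\le C/\rho$. By Blaschke's rolling theorem [Sc], $K$ is a union of closed disks of radius $\rho_0=\rho/C$.

Suppose that $\ell<\rho_0$, and rotate so that $K\subset\{x_1\le\ell\}$. The centers of all these disks lie in $\{x_1\le\ell-\rho_0\}$. Hence the reflection $x\mapsto\tilde x$ across $\{x_1=\ell-\rho_0\}$ maps the cap $K\cap\{x_1\ge\ell-\rho_0\}$ into $K$.

We have $u(\tilde x)\le u(x)$ on the boundary of the cap, and so throughout it by Lemma 2.1. The origin is interior to the cap, so its reflection is a second minimum point. This is impossible. Therefore
$$c\rho\le\ell\le\rho. \tag{4.3}$$

*Step 4: a long rectangle.* We show that, after a rotation,
$$[-\ell/2,\ell/2]\times[-b,b]\subset K,\qquad b=c_1h\ell^{-\alpha}, \tag{4.4}$$
for a fixed $c_1>0$.

The minimal width of a planar convex body is at most three times its inradius. So we may assume that $K\subset\{|x_1|\le a\}$ with $a=3\rho$. Put $\tau=(12a)^\alpha$ and
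$$\Phi_\pm=\tau\Big(\pm x_2+\frac{x_1^2}{2a}\Big).$$
On $|x_1|\le a$, the graphs of $\Phi_\pm$ have $\tau\le W\le\sqrt3\,\tau$, and
$$H=\frac{(1+\tau^2)\tau}{aW^3}\ge\frac1{3\sqrt3\,a}>2W^{-1/\alpha}.$$
By (2.4), $u-\Phi_\pm$ attains its minimum over $K$ on $\partial K$. Evaluating at the origin gives
$$h\le\tau(b_\pm+a/2),\qquad b_\pm=\max_K(\pm x_2).$$

If $h\le\tau a$, then $h\ell^{-\alpha}\le C\ell$. In this case (4.4) follows from $B_\ell\subset K$ when $c_1$ is small.

Otherwise $b_\pm\ge h/(2\tau)\ge ch\ell^{-\alpha}$. Choose $X_\pm\in K$ with second coordinate $\pm b_\pm$. Their first coordinates are at most $C\ell$ in absolute value. For a small fixed $t>0$, the disk $tX_\pm+B_{(1-t)\ell}\subset K$ therefore contains the segment $[-\ell/2,\ell/2]\times\{\pm tb_\pm\}$. Convexity gives (4.4).

*Step 5: the growth bounds.* By (4.4) and convexity,
$$u(0,x_2)\le h|x_2|/b=c_1^{-1}\ell^\alpha|x_2|\qquad\text{for }|x_2|\le b. \tag{4.5}$$
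Fix $m\ge1$ with $\varepsilon m^\alpha\ge c_1^{-1}$. On $[0,\ell/2)\times[-b,b]$, define
$$\Psi(x)=Z_{m\ell}\big(x_1-\ell/2+m\ell,\ x_2\big).$$
Then $\Psi\ge h|x_2|/b$. Thus $\Psi\ge u$ on the sides $x_1=0$ and $|x_2|=b$, while $\Psi\to\infty$ as $x_1\to\ell/2$. It follows that $u\le\Psi$ on the whole rectangle. In particular,
$$u(\ell/4,0)\le(m\ell)^{1+\alpha}Z\big(1-\tfrac1{4m},0\big)=C\ell^{1+\alpha}.$$
The same bound holds at $(-\ell/4,0)$.

By (4.2), $b\ge c\ell$, so (4.5) gives $u(0,\pm c\ell)\le C\ell^{1+\alpha}$. By convexity, $u\le C\ell^{1+\alpha}$ on a disk $B_{c\ell}$. Since $\ell$ takes all large values as $h$ varies, $u\le C|x|^{1+\alpha}$ for large $|x|$.

This implies $\rho\ge ch^{1/(1+\alpha)}$. Then (4.2) gives $d\le Ch^{1/(1+\alpha)}$, which is the lower bound. ∎

### 4.3. The blow-down

*Proof of Theorem A(a).* Normalize $u$ as in Proposition 4.2. For some sequence $R_j\to\infty$, the functions $U_j=R_j^{-1-\alpha}u(R_j\,\cdot)$ converge locally uniformly to a convex function $U$ with
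$$c|x|^{1+\alpha}\le U\le C|x|^{1+\alpha}.$$
By convexity, $|DU_j|$ is bounded above and below by positive constants on each compact subset of $\mathbb R^2\setminus\{0\}$.

*Step 1: the equation of the level curves.* On the graph of $u$, use the orthonormal frame formed by the horizontal direction and the direction of steepest ascent. The diagonal entries of the second fundamental form are
$$A_{11}=\kappa|Du|/W,\qquad 0\le A_{22}\le\Delta u/W^3,$$
where $\kappa$ is the curvature of the level curve. By (2.3), $A_{11}\le f\le A_{11}+(L+1)A_{22}$.

Put $\sigma_j=R_j^{-\alpha}$ and $W_j=(\sigma_j^2+|DU_j|^2)^{1/2}$. The curvature $\kappa_j$ of the level curves of $U_j$ then satisfies
$$0\le W_j^{-1/\alpha}-\kappa_j|DU_j|/W_j\le C\sigma_j^2\,\Delta U_j/W_j^3.$$
The nonnegative functions $\Delta U_j$ are locally bounded in $L^1$. Consequently,
$$\kappa_j-|DU_j|^{-1/\alpha}\to0\qquad\text{in }L^1_{\rm loc}(\mathbb R^2\setminus\{0\}). \tag{4.6}$$

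*Step 2: regularity of the limit.* Fix $x_0\ne0$ and rotate it to the positive $x_2$-axis. Since $\langle DU_j(x),x\rangle\ge U_j(x)$, we have $\partial_2U_j\ge c$ near $x_0$.

On a fixed rectangle, the curves $\{U_j=t\}$ are therefore graphs $x_2=g^j(x_1,t)$. The functions $g^j$ are concave and uniformly Lipschitz, with $c\le\partial_tg^j\le C$. They converge uniformly to the corresponding function $g$ for $U$, and their gradients converge almost everywhere. By (4.6),
$$-g_{11}=(1+g_1^2)^{\frac32-\frac1{2\alpha}}\,g_t^{1/\alpha} \tag{4.7}$$
in the sense of distributions. In particular, $g_{11}$ is bounded.

The difference quotients of $g$ in $t$ are bounded strong solutions of linear equations that are uniformly parabolic in the time $-t$. By the Krylov–Safonov estimate, $g_t$ is Hölder continuous. So is $g_1$, because $g_{11}$ and $g_t$ are bounded. Equation (4.7) then makes $g_{11}$ Hölder continuous, and Schauder theory shows that $g$ is smooth.

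*Step 3: conclusion.* The curves $\{U=t\}$, $t>0$, are smooth and have positive curvature. As $t$ decreases, they move inward with speed $|DU|^{-1}=\kappa^\alpha$, and they contract to the origin at $t=0$.

By Theorem 2.5, for some $t>0$ the set $\{U\le t\}$ lies strictly between two concentric disks whose radii have ratio $1+\epsilon$, with $\epsilon$ as in Theorem B(a). The same holds for $\{U_j\le t\}$ when $j$ is large, and hence for $\{u\le R_j^{1+\alpha}t\}$. Since $\alpha>\frac13=\frac{n-1}{n+1}$, Theorem B(a) applies. ∎

## 5. Translators without rotational symmetry

In this section we prove Theorems A(b) and C. Throughout, either $n=2$ or $f=\frac H{n-1}$. In both cases $f$ is comparable to $\lambda_{\max}$ on $\overline\Gamma_+$, where we set $f(0)=0$. We solve a Dirichlet problem for the Legendre transform, which makes convexity automatic.

### 5.1. The dual Dirichlet problem

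Fix $T\ge1$ and $s\ge0$, and write $p=(p_1,p')$. On $\overline B_T$, set
$$\underline v=u_B^*+s\,\frac{p_1^2}{T^2},\qquad \overline v=u_B^*+s\Big(1-\frac{|p'|^2}{T^2}\Big).$$
Then $\underline v\le\overline v$, with equality on $\partial B_T$.

Call a convex function on $B_T$ a *subsolution* if every $C^2$ function $\phi$ touching it from above at a point $p$ satisfies $D^2\phi(p)>0$ and $G(D^2\phi(p),p)\le1$. The inequality $G(N,p)\le1$ forces $N\ge c_TI$ for $|p|\le T$, so it is a closed condition on $(N,p)$.

Let $v_s$ be the supremum of all subsolutions below $\overline v$. Since $\underline v$ is one of them,
$$\underline v\le v_s\le\overline v. \tag{5.1}$$
In particular, $v_s$ extends continuously to $\overline B_T$. The definition also shows that $v_s$ is even in each coordinate, that $v_0=u_B^*$, and that $|v_s-v_{s'}|\le|s-s'|$. Define
$$u_s(x)=\max_{|p|\le T}\big(\langle x,p\rangle-v_s(p)\big).$$
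This function is convex and even in each coordinate, and $|u_s-u_{s'}|\le|s-s'|$.

**Lemma 5.1.** *The function $u_s$ belongs to $C^{1,1}(\mathbb R^n)$, and it is a solution on $\Omega_s=\{|Du_s|<T\}$.*

*Proof.* *Step 1: Perron's method.* By the standard stability argument [CIL, Section 4], $v_s$ is a subsolution. We claim that if $\phi$ touches $v_s$ from below at $p$ and $D^2\phi(p)>0$, then $G(D^2\phi(p),p)\ge1$.

If $v_s(p)=\overline v(p)$, this follows from $D^2\phi(p)\le D^2\overline v(p)\le D^2u_B^*(p)$.

Suppose instead that $v_s(p)<\overline v(p)$ and that the claim fails. For small $\eta$ and $t$, replace $v_s$ on $B_t(p)$ by its maximum with $\phi(q)-\eta|q-p|^2+\eta t^2/2$. This gives a convex subsolution below $\overline v$ that exceeds $v_s$ at $p$, a contradiction.

At almost every point, $v_s$ is twice differentiable and $G(D^2v_s,p)\le1$. The singular part of its distributional Hessian is nonnegative. So $v_s$ is uniformly convex, and $u_s\in C^{1,1}(\mathbb R^n)$.

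*Step 2: points of twice differentiability.* Let $u_s$ be twice differentiable at $x\in\Omega_s$, and put $p=Du_s(x)$. For $\eta>0$, a quadratic polynomial with Hessian $D^2u_s(x)+\eta I$ touches $u_s$ from above at $x$. Its Legendre transform touches $v_s$ from below at $p$. Letting $\eta\to0$ in Step 1 gives
$$f(A[u_s])\ge W^{-1/\alpha}\quad\text{at }x.$$
If $D^2u_s(x)>0$, then $v_s$ is twice differentiable at $p$ with the inverse Hessian, and the opposite inequality holds too.

*Step 3: singular Hessians.* Put $f_0=f$ if $f=\frac H{n-1}$, and $f_0=\lambda_{\max}$ otherwise. The function $f_0$ is convex and nondecreasing. It satisfies $f_0\le f$ on nonnegative matrices, with equality on singular ones.

Define $G_0$ by (2.2) with $f_0$ in place of $f$. It is convex and nonincreasing in $N$. Moreover, $G_0(N,p)/G_0(N,q)\to1$ as $|p-q|\to0$, uniformly in $N$.

By Jensen's inequality, the mollifications $v^\eta$ of $v_s$ satisfy $G_0(D^2v^\eta,p)\le1+o(1)$ on each smaller ball $B_{T'}$. On compact subsets of $\{|Du_s|<T'\}$, their Legendre transforms $u^\eta$ are smooth for small $\eta$ and converge to $u_s$ in $C^1$. They satisfy
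$$W^{1/\alpha}f_0(A[u^\eta])\le1+o(1).$$
Their Hessians are bounded and converge weakly. Since $f_0$ is convex, $f_0(A[u_s])\le W^{-1/\alpha}$ almost everywhere in $\Omega_s$.

Together with Step 2, this proves (2.1) almost everywhere in $\Omega_s$. Lemma 2.2 completes the proof. ∎

### 5.2. Surfaces of homogeneity at most one half

*Proof of Theorem A(b).* Let $n=2$ and $\alpha\le\frac12$. By (2.3), in $\Omega_s$ we have
$$0\le D^2u_s\le W^{3-1/\alpha}I\le\sqrt{1+|Du_s|^2}\;I.$$
Since $Du_s(0)=0$, integration along rays gives
$$|Du_s(x)|\le\sinh|x|\quad\text{and}\quad x\in\Omega_s\qquad\text{for }|x|<\operatorname{arsinh}T. \tag{5.2}$$
Lemma 2.2 gives interior $C^{2,\beta}$ bounds for $u_s-u_s(0)$ on this disk. They are independent of $s$, and on any fixed disk they are independent of large $T$.

Fix $T$. By these bounds, $\partial_{11}u_s(0)$ is continuous in $s$. At $s=0$ it equals $k_*=\gamma(1,1)^{-1/\alpha}$, the curvature at the tip of the bowl. We claim that it tends to $0$ as $s\to\infty$.

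By (5.1), $v_s\ge sp_1^2/T^2$, so $u_s(x_1,0)\le T^2x_1^2/(4s)$. Also $v_s(0,\pm T)=u_B^*(0,T)$, so convexity gives $u_s(0)\ge-v_s(0)\ge-u_B^*(0,T)$. Thus
$$0\le u_s(\pm\sqrt s,0)-u_s(0)\le T^2/4+u_B^*(0,T).$$
By convexity, $u_s(x_1,0)-u_s(0)\to0$ locally uniformly in $x_1$. The $C^{2,\beta}$ bounds prove the claim.

Given $k\in(0,k_*)$, we can therefore choose $s=s(T)$ with $\partial_{11}u_s(0)=k$. Let $T\to\infty$. By (5.2), a subsequence of $u_s-u_s(0)$ converges in $C^2_{\rm loc}$ to an entire solution $u$.

By symmetry, $Du(0)=0$ and $D^2u(0)=\operatorname{diag}(k,k')$. The equation gives $f(k,k')=1$, so $k'>k_*>k$. Since $D^2u(0)>0$, Lemma 2.3 shows that $u$ is strictly convex.

Finally, the lowest point is the only maximum point of $\gamma(\lambda)=W^{-1}$. Its principal curvatures are therefore invariant under congruence. This distinguishes the examples from one another and from the bowl. ∎

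### 5.3. Sharpness of the asymptotic class

*Proof of Theorem C.* Here $\mu_2<1+\alpha$. After decreasing $\mu$, we may assume that $\mu_2<\mu<1+\alpha$ and $\mu\ne\mu_k$ for all $k$. Define $R=R(T)$ by $u_B'(R)=T$, so that $T=R^\alpha(1+o(1))$. On $\overline B_R$ we have $u_0=u_B$ and $|u_s-u_B|\le s$.

*Step 1: the outer scale.* We claim that, for any choice of $s=s(T)\in(0,R^\mu]$,
$$s^{-1}(u_s-u_B)(Rx)\longrightarrow-\tfrac1n-r^{\mu_2}\big(\omega_1^2-\tfrac1n\big) \tag{5.3}$$
locally uniformly in $B_1\setminus\{0\}$ as $T\to\infty$.

Since $s=o(R^{1+\alpha})$, convexity gives $T^{-1}Du_s(Rx)\to r^\alpha\omega$ locally uniformly in $B_1$. So $B_{tR}\subset\Omega_s$ for each $t<1$ and large $T$. By Lemma 3.1 and a diagonal argument, every sequence has a subsequence along which the left side of (5.3) converges to a solution $w$ of (3.1).

The definition of the Legendre transform gives
$$(u_B^*-v_s)(Du_B)\le u_s-u_B\le(u_B^*-v_s)(Du_s).$$
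With (5.1), this yields
$$-1+r^{2\alpha}|\omega'|^2\le w\le-r^{2\alpha}\omega_1^2.$$
Hence $w\to-\omega_1^2$ uniformly as $r\to1$. Uniqueness for the heat equation on the sphere proves (5.3).

*Step 2: choice of $s$.* Put
$$O_s(r)=\operatorname*{osc}_{\overline B_r}(u_s-u_B),\qquad M(s)=\max_{1\le r\le R/2}r^{-\mu}O_s(r).$$
The function $M$ is continuous, and $M(0)=0$. By (5.3), $M(R^\mu)\ge2^{\mu-\mu_2}-o(1)>1$ for large $T$.

Choose $s\in(0,R^\mu)$ with $M(s)=1$, and let $r_T$ be a radius where the maximum is attained. Then
$$O_s(r)\le r^\mu\quad\text{for }1\le r\le R/2,\qquad O_s(r_T)=r_T^\mu. \tag{5.4}$$

*Step 3: $r_T$ is bounded.* Suppose that $r_T\to\infty$ along a sequence for which $r_T/R$ converges.

If the limit is positive, then $s\ge O_s(r_T)\ge cR^\mu$, because $-s\le u_s-u_B\le0$. For fixed $\theta\in(0,\frac12)$, (5.3) and (5.4) give
$$(\theta R)^\mu\ge O_s(\theta R)\ge(\theta^{\mu_2}-o(1))\,cR^\mu.$$
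This is false for small $\theta$, since $\mu>\mu_2$.

If the limit is zero, apply Lemma 3.1 to $u_s-u_s(0)$ on the balls $B_{mr_T}$, for $m=1,2,\dots$. A diagonal subsequence of
$$r_T^{-\mu}\big(u_s-u_s(0)-u_B\big)(r_Tx)$$
converges to a solution $w$ of (3.1) on $\mathbb R^n\setminus\{0\}$ with $|w|\le r^\mu$.

Its component of degree $k$ is $r^{\mu_k}Y_k$. As $\mu_k\ne\mu$, letting $r\to0$ or $r\to\infty$ shows that $Y_k=0$. Thus $w=0$. But (5.4) and Lemma 2.1 show that $w$ has oscillation $1$ on the unit sphere, a contradiction.

*Step 4: the limit.* By (5.4), convexity and Lemma 2.2, a subsequence of $u_s-u_s(0)$ converges in $C^2_{\rm loc}$ to an entire solution $u$. It satisfies $|u-u_B|\le|x|^\mu$ for $|x|\ge1$.

By Step 3 and (5.4), $u\not\equiv u_B$. Since $u(0)=0$ and $Du(0)=0$, it is not any other translate of $u_B$ either. ∎

## 6. Further directions

The following cases are not decided here.

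**Open Problem 6.1.** Does $u/u_B\to1$ characterize the bowl when $\alpha=\frac{n-1}{n+1}$? For smaller $\alpha$, is $u-u_B=o(|x|^{\mu_2})$ sufficient? Do the examples of Theorem C exist for every nondegenerate speed when $n\ge3$?

**Open Problem 6.2.** Is the answer to (Q1) positive when $n\ge3$ and $(0,1,\dots,1)\notin\Gamma$? Lemma 3.1 uses ellipticity at the cylinder, and Proposition 3.3 is specific to the plane.

## Appendix A. Verification of the barrier

We prove Lemma 4.1, writing $(x,y)$ for $(x_1,x_2)$. Since $\alpha>\frac12$, the number $\chi=3-1/\alpha$ exceeds $1$. Choose an even integer $q\ge1+\alpha$ with $(q+1)\chi\ge q+2$, and put
$$\psi(x)=(1-x^q)^{-q},\qquad V(x,y)=\psi(x)+\big(\psi(x)^q+y^q\big)^{1/q}.$$
The function $V$ is smooth and convex on $(-1,1)\times\mathbb R$, and $V\ge\max\{\psi,|y|\}$.

The norm $(\psi^q+y^q)^{1/q}$ has first derivatives bounded by $1$ and second derivatives bounded by $C/\psi$ in the variables $(\psi,y)$. Hence
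$$|\psi'|\le|V_x|\le2|\psi'|,\qquad |V_y|\le1,\qquad V_{xx}\le2\psi''+C\psi'^2/\psi,\qquad V_{yy}\le C/\psi.$$
We claim that, for all $\sigma\in(0,1]$,
$$\mathcal N:=(\sigma^2+V_y^2)V_{xx}+(\sigma^2+V_x^2)V_{yy}\le C_1\big(\sigma^2+|DV|^2\big)^{\chi/2}. \tag{A.1}$$

- If $|x|\ge\frac12$, put $d=1-|x|$. Then $\mathcal N\le Cd^{-q-2}$ and $|DV|\ge cd^{-q-1}$. The choice of $q$ gives (A.1).
- If $|x|\le\frac12$ and $|y|\ge1$, then $\mathcal N\le C$ and $|V_y|\ge c$.
- If $|x|\le\frac12$ and $|y|\le1$, put $t=|(x,y)|$. Then $ct^{q-1}\le|DV|\le C$. Also $|D^2V|\le Ct^{q-2}$, because $V$ is a smooth function of $(x^q,y^q)$. So it suffices to check that $t^{q-2}\le C(\sigma^2+|DV|^2)^{(1-1/\alpha)/2}$. This is clear for $\alpha\le1$. For $\alpha>1$ it follows from $(q-1)(1-1/\alpha)\le q-2$.

Now set $Z=\varepsilon V$, $a_0=\varepsilon^{-1/\alpha}$ and, for $a\ge a_0$, $\sigma=(\varepsilon a^\alpha)^{-1}\le1$. For the graph of $Z_a$ we have $\sigma^2W^2=\sigma^2+|DV|^2$. Convexity gives $2|V_xV_yV_{xy}|\le V_y^2V_{xx}+V_x^2V_{yy}$. Therefore, by (A.1),
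$$H\le\frac{2\mathcal N}{a(\sigma W)^3}\le\frac{2C_1}{a}(\sigma W)^{-1/\alpha}=2C_1\varepsilon^{1/\alpha}\,W^{-1/\alpha}.$$
It remains to choose $\varepsilon$ with $2C_1\varepsilon^{1/\alpha}<L^{-1}$. ∎

## References

[An1] B. Andrews, *Evolving convex curves*, Calc. Var. Partial Differential Equations 7 (1998), 315–371.

[An2] B. Andrews, *Classification of limiting shapes for isotropic curve flows*, J. Amer. Math. Soc. 16 (2003), 443–459.

[AL] M. Avellaneda and F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.

[BJS] L. Bers, F. John and M. Schechter, *Partial Differential Equations*, Interscience, 1964.

[BL] T. Bourni and M. Langford, *Type-II singularities of two-convex immersed mean curvature flow*, arXiv:1605.09609.

[BC] S. Brendle and K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019), 35–76.

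[Ch] S. Chen, *Convex solutions to the power-of-mean curvature flow*, Pacific J. Math. 276 (2015); arXiv:1210.7363.

[CCK] B. Choi, K. Choi and S. Kim, *Continuous family of surfaces translating by powers of Gauss curvature*, arXiv:2402.17075.

[CLV] A. Cogo, S. Lynch and O. Vičánek Martínez, *Rotational symmetry of ancient solutions to fully nonlinear curvature flows*, arXiv:2310.08301.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Ha] R. Haslhofer, *Uniqueness of the bowl soliton*, Geom. Topol. 19 (2015), 2393–2406.

[Ho] E. Hopf, *On S. Bernstein's theorem on surfaces $z(x,y)$ of nonpositive curvature*, Proc. Amer. Math. Soc. 1 (1950), 80–85.

[Le] A. S. Lewis, *Derivatives of spectral functions*, Math. Oper. Res. 21 (1996), 576–588.

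[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MSS] F. Martín, A. Savas-Halilaj and K. Smoczyk, *On the topology of translating solitons of the mean curvature flow*, Calc. Var. Partial Differential Equations 54 (2015), 2853–2882.

[Re] S. Rengaswami, *Rotationally symmetric translating solutions to extrinsic geometric flows*, arXiv:2109.10456.

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007), 557–578.

[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[SZ] W. Sheng and Y. Zhu, *Past swept domains and interior noncollapsing of convex ancient flows with an elliptic homogeneous speed*, arXiv:2612.05324.

[TS] J. Torres Santaella, *Rotationally symmetric translating solitons of fully nonlinear extrinsic geometric flows: Classification and Applications*, arXiv:2512.23623.

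[W] X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011), 1185–1239.

[YW] Y. Wang, *Small perturbation solutions for parabolic equations*, Indiana Univ. Math. J. 62 (2013), 671–697; arXiv:1111.5888.
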